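\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\title{McKean--Vlasov equations involving hitting times:\\ a sharp criterion for global solvability and optimal loss rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation $X(t)=X(0-)+B(t)-\alpha\PP(\tau\le t)$, where $\tau$ is the hitting time of zero. Let $F$ be the distribution function of $X(0-)$, and set $\theta_1=\sup_x\alpha F(x)/x$ and $\theta_2=\sup_x 2\alpha x^{-2}\int_0^xF$. The known criteria for the absence of blow-up require $\theta_1\le1$, while blow-up is certain if $\theta_2>1$. We determine exactly which upper bounds on $(\theta_1,\theta_2)$ exclude blow-up, by identifying the worst initial datum. In particular, there is no blow-up if $\theta_2\le\theta_*$, and the optimal constant satisfies $0.9\le\theta_*<0.94$. Below the critical curve, the loss rate is comparable at all times to the loss rate without feedback. The proofs count sign changes between solutions of an obstacle problem.
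\end{abstract}

\section{Introduction and main results}

In a large population that interacts through its empirical distribution, a typical member follows a diffusion whose coefficients depend on its own law \cite{Mc66}. When the interaction is triggered by threshold events, as for spiking neurons \cite{CCP11,DIRT15} or defaulting banks \cite{HLS19}, the coefficients depend on the law of a hitting time. The feedback may then create singularities.

The basic model of this kind is
\begin{equation}\label{MV}
X(t)=X(0-)+B(t)-\alpha L(t),\qquad \tau=\inf\{t\ge0:X(t)\le0\},\qquad L(t)=\PP(\tau\le t).
\end{equation}
Here $\alpha>0$, $X(0-)$ has a law $\mu$ on $(0,\infty)$ with distribution function $F$, and $B$ is an independent Brownian motion. The density $p(t,\cdot)$ of $X(t)$ on $\{\tau>t\}$ and the loss rate $N=L'$ formally satisfy the Fokker--Planck equation
\begin{equation}\label{FP}
p_t=\tfrac12p_{xx}+\alpha N(t)p_x\quad(x>0),\qquad p(t,0)=0,\qquad N(t)=\tfrac12p_x(t,0).
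\end{equation}
This is the supercooled Stefan problem in a moving frame. If $\alpha>2\E X(0-)$, then $L$ cannot remain continuous \cite{HLS19}. Solutions with jumps are analyzed in \cite{DNS22,Mu25}.

In the other direction, Ledger and S{\o}jmark \cite{LS20} proved continuity and uniqueness when $\mu$ has a density $p_0$ with $\alpha\|p_0\|_\infty<1$. Bayraktar, Guo, Tang and Zhang \cite[Theorem 1.1]{BGTZ} assumed
\begin{equation}\label{old}
\alpha F(x)<x\ \text{ for all }x>0,\qquad \limsup_{x\to0}\alpha p_0(x)<1,\qquad \lim_{x\to\infty}p_0(x)=0.
\end{equation}
They showed that a local solution then extends to a global classical one, with
\begin{equation}\label{oldN}
N(t)\le C\alpha^{-1}\big(1+\alpha^{-1}+(1+\alpha^{1/2})t^{-1/2}+(\ln t)^2\big).
\end{equation}
Their argument is adapted to non-integrable data in \cite{BFH26}. For bounded densities, Blore and Hambly \cite[Corollary 3.2]{BH26} recently obtained uniqueness, and continuity on $(0,\infty)$, under the non-strict inequality $\alpha F(x)\le x$. We know of no explicit criterion that applies once this inequality fails. For $\mu=\delta_{x_0}$, the conditions above leave out the range $x_0<\alpha\le2x_0$.

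\begin{question}
How far beyond the condition $\alpha F(x)\le x$ does global solvability extend, and what is the true size of $N(t)$?
\end{question}

\begin{definition}
A \emph{continuous solution} on $[0,T)$ is a continuous function $L$ with $L(0)=0$ that satisfies \eqref{MV} for $t<T$. There is \emph{no blow-up} if a continuous solution exists on $[0,\infty)$, belongs to $C^\infty(0,\infty)$, and $(p,N)$ solves \eqref{FP} classically for $t>0$.
\end{definition}

We measure the feedback by two numbers:
\[
\theta_1=\sup_{x>0}\frac{\alpha F(x)}x,\qquad \theta_2=\sup_{x>0}\frac{2\alpha}{x^2}\int_0^xF(y)\,dy.
\]
Since $xF(x)\le\int_x^{2x}F$, they satisfy $\theta_2\le\theta_1\le2\theta_2$. We also need the condition
\begin{equation}\label{nd}
\text{there is no $\delta>0$ such that $\alpha F(x)=x$ for all $x\in(0,\delta)$,}
\end{equation}
which is automatic when $\theta_2<1$. The following obstruction is known in essence; see \cite{FPHO90,HLS19}.

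\begin{proposition}\label{P}
If $\theta_2>1$, or if \eqref{nd} fails, there is no continuous solution on $[0,\infty)$.
\end{proposition}

For $A\ge1$ and $0<\theta\le1$, let $\cC(A,\theta)$ be the set of pairs $(\alpha,\mu)$ that satisfy \eqref{nd}, $\theta_1\le A$ and $\theta_2\le\theta$. No density or moment is required. The problem and these classes are invariant under the scaling $(X,\alpha,t)\mapsto(zX,z\alpha,z^2t)$, so $\alpha$ may be fixed at any value. The main theorem says exactly which classes are free of blow-ups.

\begin{theorem}\label{T1}
There is a nonincreasing function $\Gamma:[1,\infty)\to[0.9,1]$ with the following properties.
\begin{enumerate}
\item If $\theta\le\Gamma(A)$, there is no blow-up for any $(\alpha,\mu)\in\cC(A,\theta)$. Every continuous solution on an interval $[0,T)$ is a restriction of the global one.
\item If $\theta>\Gamma(A)$, then $\cC(A,\theta)$ contains a pair, with a density in $C_c^\infty(0,\infty)$, that has no continuous solution on $[0,\infty)$.
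\item $\Gamma(1)=\Gamma(1+)=1$, and $\Gamma(A)<1$ for $A>1$. On $[2,\infty)$, $\Gamma$ equals a constant $\theta_*$, and $0.9\le\theta_*<0.94$.
\end{enumerate}
\end{theorem}

The case $A=1$ contains the criterion \eqref{old}, without its side conditions and without assuming local existence. The number $\Gamma(A)$ is the threshold of one explicit family of data, given in \eqref{ext}. For $A\ge2$ these are the measures $\theta(2\delta_1+1_{(2,\infty)}dx)$, in place of $\alpha\mu$. As a consequence, one explicit number locates the onset of blow-up to within ten percent for every initial law.

\begin{corollary}\label{C}
Let $\alpha_\mu=\inf_{x>0}x^2/(2\int_0^xF)$. There is no blow-up if $\alpha\le\theta_*\alpha_\mu$, and no global continuous solution if $\alpha>\alpha_\mu$. The universal constant $\theta_*$ cannot be increased. In particular, if $\mu$ is supported in $[x_0,\infty)$, for instance if $\mu=\delta_{x_0}$, there is no blow-up for $\alpha\le1.8\,x_0$.
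\end{corollary}

We do not have a closed formula for $\Gamma$. Nor does Theorem \ref{T1} decide the behavior of an individual law with $\theta_1>1$ and $\Gamma(\theta_1)<\theta_2\le1$.

We next compare $N$ with the loss rate in the absence of feedback,
\[
N_0(t)=\int h(t,y)\,\mu(dy),\qquad h(t,y)=\frac{y}{\sqrt{2\pi t^3}}\,e^{-y^2/2t}.
\]

\begin{theorem}\label{T2}
\begin{enumerate}
\item Whenever there is no blow-up, $N(t)\ge(1-\theta_2)N_0(t)$ for all $t>0$.
\item If $\theta<\Gamma(A)$, there is $C=C(A,\theta)$ such that $N(t)\le CN_0(t)$ for all $t>0$ and all $(\alpha,\mu)\in\cC(A,\theta)$. No such constant exists if $\theta=\Gamma(A)$.
\item Whenever there is no blow-up, $N(t)=N_0(t)-\big(\frac\alpha2+o(1)\big)(2\pi t^3)^{-1/2}$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

Condition \eqref{old} implies $\theta_2\le\theta_1<1$. Under it, the growing bound \eqref{oldN} is therefore replaced by the two-sided estimate $N\asymp N_0$. In particular,
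\[
N(t)\le C\min\{\alpha^{-1}t^{-1/2},\ t^{-1},\ t^{-3/2}\,\E X(0-)\}.
\]
The constant in part (1) is optimal. Indeed, the uniform law on $(0,\alpha/\theta)$, with $\theta<1$, has $\theta_1=\theta_2=\theta$, and part (3) gives $N/N_0\to1-\theta$.

The proofs start from the twice-integrated form of the Stefan problem \cite{FP81,BGTZ}. The link between blow-up and the corresponding obstacle problem goes back to \cite{FPHO90}. The same obstacle problem describes Root's solution of the Skorokhod embedding problem \cite{CW13}. We borrow from \cite{BGTZ} the idea of bounding the speed of the front by showing that it crosses a comparison front only once, and we count crossings by Sturm's method \cite{An88}. What is new is the choice of comparison solutions. Instead of self-similar solutions, we use data whose lower tail is collapsed towards a point, in the spirit of the barycenter construction of \cite{AY79}. These data satisfy the same bounds as the class under study, which is why the criterion is sharp.

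\medskip
\noindent{\bf Organization of the paper}: Section \ref{s2} proves Proposition \ref{P}, Theorem \ref{T1} and Corollary \ref{C}. Section \ref{s3} proves Theorem \ref{T2}.

\section{Global solutions to the Fokker--Planck equation \eqref{FP}}\label{s2}

Section \ref{s21} reduces global solvability to the monotonicity of a barrier. Section \ref{s22} develops the comparison tools, and Section \ref{s23} examines the extremal data. The proofs are completed in Section \ref{s24}.

\subsection{Preliminaries}\label{s21}

Let $H=\partial_t-\frac12\partial_{xx}$, and let $G_t$ be the centered Gaussian density of variance $t$. A function $f$ is caloric if $Hf=0$; it is then analytic in $x$. We use the maximum principle in the following form. If $f$ is continuous, grows at most polynomially, is nonpositive on the parabolic boundary of a region, and satisfies $Hf\le0$ in distributions on $\{f>0\}$, then $f\le0$ in that region.

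\medskip
\noindent{\bf The obstacle problem}: For a continuous $m_0\ge0$ of at most quadratic growth, we look for a continuous $m$ of at most quadratic growth such that
\begin{equation}\label{obs}
Hm=-\tfrac12 1_{\{m>0\}}\ \text{ on }(0,\infty)\times\R,\qquad m\ge0,\qquad m(0,\cdot)=m_0 .
\end{equation}
Existence is classical \cite{Fr82}: $m$ is the decreasing limit of the solutions of $Hm^n=-\frac12\min(nm^n_+,1)$. For $t>0$, solutions lie locally in $W^{1,2}_k$ for every $k<\infty$. Hence $m_x$ is continuous for $t>0$, caloric on $\{m>0\}$, and zero elsewhere. For two solutions $m,\bar m$, the maximum principle and Duhamel's formula give
\begin{gather}
m(t,\cdot)-\bar m(t,\cdot)\le G_t*(m_0-\bar m_0)_+,\label{comp}\\
|m-G_t*m_0|\le t/2,\qquad |m_x-\partial_xG_t*m_0|\le\sqrt t.\label{duh}
\end{gather}
So $m$ is unique, and if $m(t,\cdot)$ is nondecreasing at some time, it remains so. If data converge locally uniformly under a common quadratic bound, so do the solutions and, for $t>0$, their $x$-derivatives.

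We write the data as $m_0=\frac12x_+^2-P$. We call $P$ \emph{admissible} if
\begin{itemize}
\item $P$ is convex, $P=0$ on $(-\infty,0]$, and $P\not\equiv0$;
\item $m_0>0$ on $(0,\infty)$, and $\kappa=\lim_{x\to\infty}m_0(x)/x^2$ exists and is positive.
\end{itemize}
A pair $(\alpha,\mu)$ corresponds to $P(x)=\alpha\int_0^xF$, for which $P''=\alpha\mu$ and $\kappa=\frac12$.

Let $P$ be admissible. Since $m_0''\le1$, the maximum principle gives $m\le m_0$. By \eqref{comp}, $m$ is then nonincreasing in $t$. Thus
\[
\{m>0\}=\{(t,x):t<s(x)\}
\]
for a function $s:\R\to[0,\infty]$, the \emph{barrier}, which vanishes exactly on $(-\infty,0]$. We call $P$ \emph{ordered} if it is admissible and $s$ is nondecreasing. The latter means that $\{m(t,\cdot)>0\}$ is a half-line for every $t$. It holds, for example, if $m_0$ is nondecreasing.

For $z>0$ and $c\in\R$, the function
\[
m^{z,c}(t,x)=z^2m\big(t/z^2,(x+c)/z\big)
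\]
also solves \eqref{obs}, and its barrier is $z^2s((x+c)/z)$. Finally, Duhamel's formula gives the representation (compare \cite{GMO15})
\begin{equation}\label{rep}
m(t,x)=w(t,x)+\frac12\int_0^\infty\!\!\int_0^{(t-s(y))_+}G_r(x-y)\,dr\,dy,\qquad w(t,\cdot)=\tfrac12x_+^2-G_t*P.
\end{equation}
In particular, $m\ge w$.

General results on the continuity of such barriers are in \cite{BB}. The monotone case is elementary.

\begin{lemma}\label{front}
If $P$ is ordered, then $s:\R\to[0,\infty]$ is continuous, unbounded, and strictly increasing on $\{0<s<\infty\}$. Hence $\{m>0\}=\{x>\Lambda(t)\}$, where the \emph{front} $\Lambda:[0,\infty)\to[0,\infty)$ is continuous and strictly increasing, with $\Lambda(0)=0$.
\end{lemma}

\begin{proof}
By \eqref{duh}, $m(t,x)\to\infty$ as $x\to\infty$, so $s$ is unbounded. Suppose that $s=T\in(0,\infty)$ on an interval $[a,b]$. Then $m+t/2$ is caloric on $(0,T)\times(a,\infty)$ and continuous up to time $T$. So $m(T,\cdot)$ is analytic on $(a,\infty)$. It vanishes on $(a,b)$, hence on $(a,\infty)$, which is impossible.

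Suppose that $s(a-)<t_1<t_2<s(a+)$. On $(t_1,t_2)\times\R$, the right side of \eqref{obs} does not depend on $t$. There $m_t$ is caloric and vanishes for $x<a$, so it vanishes identically. The strong maximum principle, applied to $-m_t\ge0$ in $\{m>0\}$, now gives $m(t,\cdot)=m_0$ for $t<t_2$. Then $P''=0$ on $(0,\infty)$. Since $0\le P\le x^2/2$, we get $P\equiv0$, a contradiction.
\end{proof}

\begin{lemma}\label{stab}
Suppose that ordered functions $P_n$ converge locally uniformly to an admissible $P$. Then $P$ is ordered, and the barriers and the fronts converge pointwise.
\end{lemma}

\begin{proof}
By Helly's theorem, any subsequence of $(s_n)$ has a further subsequence converging pointwise to a nondecreasing $\tilde s$. Passing to the limit, $m=0$ for $t>\tilde s(x+)$, and $Hm=-\frac12$ on the open set $U=\{0<t<\tilde s(x-)\}$.

If $m$ vanished at some $(t,x)\in U$, then $m_t(t,x)=0$. The strong maximum principle would give $m_t=0$ on $(0,t]\times\{x\}$, so $m_0(x)=0$, although $x>0$. Therefore $\tilde s(x-)\le s(x)\le\tilde s(x+)$ for all $x$. So $s$ is nondecreasing, hence continuous, and $\tilde s=s$.
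\end{proof}

The next lemma connects \eqref{obs} with \eqref{MV}.

\begin{lemma}\label{link}
Let $P=\alpha\int_0^xF$. A continuous solution exists on $[0,\infty)$ if and only if $P$ is ordered. In that case $\alpha L=\Lambda$, and every continuous solution on $[0,T)$ is a restriction of $L$. If, in addition, $\Lambda$ is locally Lipschitz on $(0,\infty)$, there is no blow-up.
\end{lemma}

\begin{proof}
Let $Y=X(0-)+B$. Let $\tilde\Lambda$ be continuous and strictly increasing on $[0,T)$, with $\tilde\Lambda(0)=0$. If $L$ is a continuous solution, then $\alpha L$ is such a function, because hitting has positive probability in every time interval. Let $\tilde\tau$ be the first time that $Y\le\tilde\Lambda$, and let $\tilde u(t,\cdot)$ be $\alpha$ times the density of $Y(t)$ on $\{\tilde\tau>t\}$. For $t>0$, it is positive and caloric to the right of the curve and zero to its left. By Tanaka's formula,
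\begin{equation}\label{tan}
\tilde m(t,x):=\tfrac12x_+^2-\alpha\E\big(x-Y(t\wedge\tilde\tau)\big)_+=m_0(x)-\frac12\int_0^t\tilde u(r,x)\,dr .
\end{equation}
The function $\tilde m$ is continuous, and $H\tilde m=-\frac12$ to the right of the curve. For $t>0$ the variable $Y(t\wedge\tilde\tau)$ has no atoms. So $\tilde m(t,\cdot)$ is $C^1$, and
\[
\tilde m_x(t,\tilde\Lambda(r))=\tilde\Lambda(r)-\alpha\PP(\tilde\tau\le r)\qquad(r\le t).
\]
Thus $\tilde\Lambda/\alpha$ solves \eqref{MV} if and only if $\tilde m=0$ to the left of the curve. When it does, \eqref{tan} shows that
\begin{equation}\label{pos}
\tilde m(t,x)>0\qquad\text{for }\tilde\Lambda(t)<x<\tilde\Lambda(T-).
\end{equation}

\emph{Necessity.} Let $\tilde\Lambda/\alpha$ be a global solution. Then $\tilde\Lambda(\infty)=\alpha$, and $\tilde m_x\ge x-\alpha\ge0$ for $x\ge\alpha$. With \eqref{pos}, this gives $\tilde m\ge0$. To the right of the curve $\tilde m$ decreases strictly in time, so it is positive there. Hence $\tilde m$ solves \eqref{obs}, and $P$ is ordered with front $\tilde\Lambda$.

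\emph{Sufficiency.} Let $P$ be ordered, take $\tilde\Lambda=\Lambda$, and put $D=m-\tilde m$. This function vanishes at $t=0$ and for $x\le0$. It is caloric to the right of the front and constant in time to its left. Hence its supremum $M$ over $[0,t]\times\R$ is attained at a point $(r,\Lambda(r))$. If $M>0$, then $r>0$ and $D_x=0$ at that point. But $D<M$ on $(0,r]\times(\Lambda(r),\infty)$ by the strong maximum principle, so Hopf's lemma gives $D_x<0$ there. Thus $D\le0$, and likewise $D\ge0$. So $\tilde m=m$, and $\Lambda/\alpha$ is a solution.

\emph{Uniqueness.} Let $\tilde\Lambda/\alpha$ be a solution on $[0,T)$. On $\{\tilde m>m\}$ we have $H(\tilde m-m)\le0$, so $\tilde m\le m$. By \eqref{pos}, $\Lambda\le\tilde\Lambda$. A higher curve kills more paths, so \eqref{tan} gives $\tilde m\ge m$. Hence $\tilde m=m$ and $\tilde\Lambda=\Lambda$.

\emph{Regularity.} If $\Lambda$ is locally Lipschitz, then after any positive time $p$ is the density of a Brownian motion with locally bounded drift $-\Lambda'$, killed at $0$. So it solves the linear Dirichlet problem in \eqref{FP}. By the $W^{1,2}_k$ estimates up to the boundary \cite[Chapter IV]{LSU68}, $p_x$ is locally H\"older on $(0,\infty)\times[0,\infty)$. Integrating the equation in $x$ gives $N=\frac12p_x(\cdot,0)$, so the drift is H\"older. Each application of the Schauder estimates now gains half a time derivative for $N$. Hence $N$ and $p$ are smooth.
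\end{proof}

\begin{proof}[Proof of Proposition \ref{P}]
In either case $m_0$ is not positive on all of $(0,\infty)$. So $P$ is not admissible, and Lemma \ref{link} applies.
\end{proof}

\noindent{\bf Self-similar solutions}: For $P=\theta x_+^2/2$ with $0<\theta<1$, the solution of \eqref{obs} is the twice-integrated similarity solution of the Stefan problem; see \cite[Section 2.1]{BGTZ}. Its front is $b_\theta\sqrt t$, where
\[
\int_0^\infty e^{-y-y^2/(2b_\theta^2)}\,dy=\theta.
\]
So $b_\theta$ is strictly increasing in $\theta$, and $b_\theta\to\infty$ as $\theta\to1$.

\medskip
\noindent{\bf Extremal data}: For $A\ge1$ and $0<\theta<1$, define
\begin{equation}\label{ext}
P_{A,\theta}(x)=\int_1^{x\vee1}\min\{Ay,\max\{q,\theta y\}\}\,dy,\qquad
q=\begin{cases}2\theta,&A\ge2\theta,\\ A\sqrt{\theta/(A-\theta)},&A<2\theta.\end{cases}
\end{equation}
Put $x_1=\max(1,q/A)$ and $x_2=q/\theta$. The derivative of $P_{A,\theta}$ is $Ax$ on $(1,x_1)$, $q$ on $(x_1,x_2)$, and $\theta x$ afterwards. The value of $q$ is chosen so that $P_{A,\theta}=\theta x^2/2$ on $[x_2,\infty)$. It follows that $P_{A,\theta}$ is admissible and satisfies
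\begin{equation}\label{cls}
P'(x)\le Ax,\qquad P(x)\le\theta x^2/2
\end{equation}
for $x>0$. It depends continuously on $(A,\theta)$. We set
\begin{equation}\label{Gam}
\Gamma(A)=\sup\{\theta\in(0,1):P_{A,\theta}\text{ is ordered}\}.
\end{equation}

\subsection{Comparison lemmas}\label{s22}

An \emph{upcrossing} of $f:\R\to\R$ is a pair $y_1<y_2$ with $f(y_1)<0<f(y_2)$. We write $D_+$ for the lower right Dini derivative.

Let $\bar s$ be the barrier of an ordered function. We call $\xi\in\{0<\bar s<\infty\}$ a \emph{growth point with slope} $\gamma>0$ if $\bar s(y)\ge\bar s(\xi)+\gamma(y-\xi)$ for all $y>\xi$ near $\xi$. Growth points are dense in $\{0<\bar s<\infty\}$. To find one in a compact interval, let $\gamma$ be half the slope of the chord and minimize $\bar s(y)-\gamma y$.

\begin{lemma}\label{cross}
Let $m$ come from an admissible function, and let $\bar m$ be a spatial translate of a solution that comes from an ordered function. Denote their barriers by $s,\bar s$, and let $t_0\ge0$.
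\begin{enumerate}
\item If $(\bar m-m)(t_0,\cdot)$ has no upcrossing, neither has $(\bar m-m)(t,\cdot)$ for $t>t_0$. If also $t_0\le\bar s(a)<s(a)$, then $s\ge\bar s$ on $[a,\infty)$.
\item Let $\xi$ be a growth point of $\bar s$ with slope $\gamma$. Let $t_0<s(x)<\infty$ and $z_x=\sqrt{s(x)/\bar s(\xi)}$. If $(\bar m^{z,z\xi-x}-m)(t_0,\cdot)$ has no upcrossing for all $z$ near $z_x$, then $D_+s(x)\ge\gamma z_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $D=\bar m-m$. By \eqref{obs}, $H|D|\le0$ on $\{D\ne0\}$. If $U$ is a component of $\{D\neq0\}$ in $[t_0,t]\times\R$, the maximum principle for $|D|1_U$ shows that $U$ reaches time $t_0$. So the two points of an upcrossing at time $t$ can be joined to time $t_0$ by paths in this strip, one in $\{D<0\}$ and one in $\{D>0\}$. The paths are disjoint, so they keep their order. This gives an upcrossing at time $t_0$.

Now let $t_1=\bar s(a)\in[t_0,s(a))$. Then $D(t_1,\cdot)\le0$ on $(-\infty,a]$ and $D(t_1,a)<0$. As there is no upcrossing, $D(t_1,\cdot)\le0$ everywhere. By \eqref{comp}, $\bar m\le m$ from time $t_1$ on. For $x>a$, either $\bar s(x)=0$ or $\bar s(x)>t_1$, by Lemma \ref{front}. In both cases $s(x)\ge\bar s(x)$.

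(2) The barrier of $\bar m^{z,z\xi-x}$ is $y\mapsto z^2\bar s(\xi+(y-x)/z)$. For $z$ slightly below $z_x$, its value at $x$ lies in $(t_0,s(x))$. Apply (1) and let $z\uparrow z_x$. For $y>x$ near $x$ we get
\[
s(y)\ge z_x^2\,\bar s\big(\xi+(y-x)/z_x\big)\ge s(x)+\gamma z_x(y-x).\qedhere
\]
\end{proof}

\begin{lemma}\label{sweep}
Let $(P^z)_{z\ge0}$ be ordered functions that depend continuously on $z$ and tend to $0$ as $z\to\infty$, locally uniformly in $x$. Let $P\le P^0$ be admissible, and suppose that $P-P^z$ has no upcrossing for any $z$. Then $P$ is ordered. Moreover, whenever $0<s(a)<\infty$, there is $z$ with $s^z(a)=s(a)$.
\end{lemma}

\begin{proof}
Fix $a>0$. By Lemma \ref{stab}, $z\mapsto s^z(a)$ is continuous. By \eqref{comp}, $s^0\le s$. By \eqref{rep}, $s^z(a)\to\infty$ as $z\to\infty$. Let $z_a=\inf\{z:s^z(a)\ge s(a)\}\in[0,\infty]$. If $s(a)<\infty$, then $z_a<\infty$ and $s^{z_a}(a)=s(a)$.

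Let $x>a$. If $z_a=0$, then $s(x)\ge s^0(x)\ge s^0(a)=s(a)$. Otherwise, Lemma \ref{cross}(1) gives $s(x)\ge s^z(x)\ge s^z(a)$ for all $z<z_a$. Letting $z\uparrow z_a$, we again get $s(x)\ge s(a)$.
\end{proof}

The next lemma upgrades monotonicity to finite speed. It does not require the comparison front to have finite speed, which allows us to reach the endpoint $\theta=\Gamma(A)$.

\begin{lemma}\label{trans}
Let $P,\bar P$ be ordered, with $\bar\kappa<\kappa$, and suppose that $P-\bar P$ has no upcrossing. If $s(a)=\bar s(a)=T\in(0,\infty)$, then $\Lambda$ is Lipschitz near $T$.
\end{lemma}

\begin{proof}
Let $D=\bar m-m$. It has no upcrossing at any time, and by \eqref{duh} it is negative for large $x$. If $\Lambda=\bar\Lambda$ on $[0,T]$, then $D$ would be caloric on $(0,T)\times\R$ and zero for $x<0$, hence zero. So there is $t_0\in(0,T)$ with $\Lambda(t_0)\ne\bar\Lambda(t_0)$. Let $b$ be the larger of these two numbers, and fix $b'$ strictly between them.

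We claim that all zeros of $D(t_0,\cdot)$ in $(b,\infty)$ are simple. Near such a zero $x_*$ the function $D$ is caloric, and the order $n$ of the zero is finite by analyticity. Taylor's formula gives
\[
D(t_0-\eps^2,x_*+\eps y)=c_n\eps^n\big(\mathrm{He}_n(y)+o(1)\big),\qquad c_n\ne0,
\]
where the Hermite polynomial $\mathrm{He}_n$ has $n$ simple real zeros. For $n\ge2$ this produces an upcrossing, which proves the claim.

Consequently there are two cases.
\begin{itemize}
\item If $\bar\Lambda(t_0)<\Lambda(t_0)$, then $D(t_0,b')>0$, and $D(t_0,\cdot)$ has exactly one zero in $[b',\infty)$, which is simple.
\item If $\bar\Lambda(t_0)>\Lambda(t_0)$, then $D(t_0,\cdot)<0$ on $[b',\infty)$.
\end{itemize}
Put $f=(\bar m^{z,c}-m)(t_0,\cdot)$, with $(z,c)$ near $(1,0)$. Since $\bar m\le\bar m_0$ and $\bar\kappa<\kappa$, there is $R$, independent of $(z,c)$, such that $f<0$ on $[R,\infty)$. On $[b',R]$, $f$ is $C^1$-close to $D(t_0,\cdot)$, so it has the same sign pattern. On $(-\infty,b']$, we have $f\ge0$ in the first case, because $m=0$ there. In the second case $f\le0$ there, because $\bar m^{z,c}=0$ by the continuity of $\bar\Lambda$. Thus $f$ has no upcrossing.

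Choose a growth point $\xi$ of $\bar s$ close enough to $a$, with slope $\gamma$. For all $x$ near $a$, the point $(z_x,z_x\xi-x)$ is near $(1,0)$. So Lemma \ref{cross}(2) gives $D_+s(x)\ge\gamma/2$. As $s$ is continuous, its inverse is Lipschitz near $T$.
\end{proof}

We now show that $P_{A,\theta}$ is the worst datum satisfying \eqref{cls}. Put $P^z_{A,\theta}=z^2P_{A,\theta}(\cdot/z)$ for $z>0$, and $P^0_{A,\theta}=\theta x_+^2/2$. This family is continuous in $z\ge0$ and tends to $0$ as $z\to\infty$.

\begin{lemma}\label{worst}
Let $A\ge1$ and $0<\theta<1$.
\begin{enumerate}
\item If $P\ge0$ is convex on $\R$ and satisfies \eqref{cls} on $(z,\infty)$, then $P-P^z_{A,\theta}$ has no upcrossing.
\item The following are equivalent: (a) $P_{A,\theta}$ is ordered; (b) every admissible $P$ satisfying \eqref{cls} is ordered; (c) $\theta\le\Gamma(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
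(1) The difference is nonnegative on $(-\infty,z]$, nonincreasing on $[z,zx_1]$, convex on $[zx_1,zx_2]$, and nonpositive on $[zx_2,\infty)$. So once it is negative, it stays nonpositive.

(2) If (a) holds, all the $P^z_{A,\theta}$ are ordered, and (b) follows from (1) and Lemma \ref{sweep}. Clearly (b) implies (a). Property (b) persists when $\theta$ decreases, so the set in \eqref{Gam} is an initial interval of $(0,1)$. By Lemma \ref{stab} it is closed in $(0,1)$. This gives the equivalence with (c).
\end{proof}

Strictly below the curve $\Gamma$, the speed bound is uniform.

\begin{lemma}\label{speed}
If $\theta<\Gamma(A)$, there is $K=K(A,\theta)$ such that the front of every admissible $P$ satisfying \eqref{cls} obeys
\begin{equation}\label{K}
\Lambda(t')-\Lambda(t)\le2K(\sqrt{t'}-\sqrt t)\qquad(0\le t<t').
\end{equation}
\end{lemma}

\begin{proof}
Fix $\theta'\in(\theta,\Gamma(A))$ and put $\delta=(\theta'-\theta)/2$. Let $\bar m,\bar s$ come from $P_{A,\theta'}$. For $0<c<\delta z$, the function $\tilde P(x)=\frac12x_+^2-m_0(x-c)$ is convex and nonnegative. For $x>z$ it satisfies
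\[
\tilde P'(x)\le c+A(x-c)\le Ax,\qquad \tilde P(x)\le cx+\theta x^2/2\le\theta'x^2/2 .
\]
By Lemma \ref{worst}(1), $(\bar m^{z,c}-m)(0,\cdot)=(\tilde P-P^z_{A,\theta'})(\cdot+c)$ has no upcrossing.

By Lemma \ref{stab}, $z^2\bar s(1/z)\to b_{\theta'}^{-2}$ as $z\to0$. Since $b_\theta<b_{\theta'}$, for each $\eta\in[0,b_\theta]$ the continuous function $\xi\mapsto\xi-\eta\sqrt{\bar s(\xi)}$ vanishes at $0$ and tends to $\infty$. So there is a growth point $\xi$ with
\[
0<\xi-\eta\sqrt{\bar s(\xi)}<\delta.
\]
This condition is open in $\eta$. Hence finitely many growth points $\xi_i$, with slopes $\gamma_i$, serve all $\eta\in[0,b_\theta]$.

Let $0<s(x)<\infty$. Comparison with the self-similar solution gives $\eta:=x/\sqrt{s(x)}\le b_\theta$. For a suitable $\xi=\xi_i$ we thus have $0<z\xi-x<\delta z$ at $z=z_x$, and so for all nearby $z$. Lemma \ref{cross}(2), with $t_0=0$, gives $D_+s(x)\ge\sqrt{s(x)}/K$, where $K=\max_i\sqrt{\bar s(\xi_i)}/\gamma_i$. Integrating $D_+\sqrt s\ge1/(2K)$ yields \eqref{K}.
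\end{proof}

\subsection{Analysis of the extremal data}\label{s23}

For $A\ge2$ we have $P_{A,\theta}=\theta Q$, where $Q(x)=2(x-1)_++\frac12(x-2)_+^2$.

Let $\varphi=G_1$, $\Psi_0(\zeta)=\int_\zeta^\infty\varphi$ and $\Psi_{j+1}(\zeta)=\int_\zeta^\infty\Psi_j$. Then
\[
\Psi_1=\varphi-\zeta\Psi_0,\qquad \Psi_2=\tfrac12(\Psi_0-\zeta\Psi_1),\qquad \Psi_1(-\zeta)=\zeta+\Psi_1(\zeta).
\]
So every number below can be checked with a normal table. The function $\Psi_1$ is log-concave. Also $\Psi_1/\varphi=\int_0^\infty ye^{-\zeta y-y^2/2}dy$ is log-convex, so $(\ln\Psi_1)''\ge-1$. Finally,
\begin{equation}\label{GQ}
G_{\sigma^2}*Q(x)=2\sigma\Psi_1\Big(\frac{1-x}\sigma\Big)+\sigma^2\Psi_2\Big(\frac{2-x}\sigma\Big),\qquad \frac12\int_0^{\sigma^2}G_r(x)\,dr=\sigma\Psi_1\Big(\frac{|x|}\sigma\Big).
\end{equation}

\begin{lemma}\label{num}
The function $0.9\,Q$ is ordered, and $0.94\,Q$ is not.
\end{lemma}

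\begin{proof}
In Steps 1--3, let $P=0.9\,Q$ and $t_1=4/9$.

\emph{Step 1: $m(t,\cdot)$ is nondecreasing on $(-\infty,1]$ for all $t$.} We have $m_0=x_+^2/2$ on $(-\infty,1]$, $m_0\ge(2-x)^2/2$ on $[1,2]$, and $m_0\ge0$. Hence $m_0(\lambda-y)\le m_0(\lambda+y)$ for all $\lambda\le1$ and $y\ge0$. The maximum principle on $\{y>0\}$ preserves this inequality. So $m_x(t,\lambda)\ge0$.

\emph{Step 2: $w(t_1(1-d^2),1-d)>0$ for $0\le d<1$.} Put $\sigma=\frac23\sqrt{1-d^2}$, $r=d/\sqrt{1-d^2}$ and $\zeta=d/\sigma=3r/2$. Log-concavity gives $\Psi_1(\zeta+y)\le\Psi_1(\zeta)\Psi_1(y)/\Psi_1(0)$ for $y\ge0$. Since $\sigma\le\frac23$ and $\Psi_2(\frac32)<0.0115$, we obtain
\[
G_{\sigma^2}*Q(1-d)\le\Big(2+\frac{2\Psi_2(3/2)}{3\Psi_1(0)}\Big)\sigma\Psi_1(\zeta)\le2.02\,\sigma\Psi_1(\zeta).
\]
Multiply by $0.9$ and divide by $(1-d)^2/2$. It then suffices to show that
\[
R(r):=2.424\,\Psi_1(3r/2)\sqrt{1+r^2}\,\big(r+\sqrt{1+r^2}\big)^2<1\qquad(r\ge0).
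\]
At $r=0,\frac16,\frac13,\frac12,\frac23$, the values of $R$ are less than
\[
0.968,\qquad0.981,\qquad0.974,\qquad0.931,\qquad0.848 .
\]
On $[0,\frac23]$ we have $(\ln R)''\ge-\frac94-1$. Interpolating between these points gives $R\le0.981\exp(\frac{13}4\cdot\frac1{288})<1$ there. For $r\ge\frac23$, the ratio $\Psi_0/\Psi_1$ at $3r/2$ is at least its value at $1$, which exceeds $1.9$. So $(\ln R)'\le-\frac32\cdot1.9+2+\frac12<0$. This completes the step.

\emph{Step 3: $m(t_1,\cdot)$ is positive and increasing on $[1,\infty)$.} Let
\[
g(x)=w_x(t_1,x)-\Psi_0(\tfrac32x)=x-1.8\,\Psi_0\big(\tfrac32(1-x)\big)-0.6\,\Psi_1\big(\tfrac32(2-x)\big)-\Psi_0(\tfrac32x).
\]
For $x\ge1$ the last two terms are concave, so $g''\le1.8\cdot\frac94\varphi(1)<1$. At $x=1,\frac43,\frac53,2,\frac73$, the values of $g$ exceed
\[
0.015,\qquad0.015,\qquad0.027,\qquad0.079,\qquad0.155 .
\]
Hence $g\ge0.015-\frac1{72}>0$ on $[1,\frac73]$. For $x\ge\frac73$ we have $g(x)\ge0.1x-0.6\Psi_1(\frac12)-\Psi_0(\frac72)>0$.

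Thus $w(t_1,\cdot)$ increases on $[1,\infty)$. It is positive at $1$ by Step 2, so $s>t_1$ on $[1,\infty)$. Step 2 also gives $t_1-s(y)\le\frac49(1-y)^2$ for $0<y<1$. For $x>1$ we have $(x-y)/(1-y)\ge x$. Differentiating \eqref{rep} therefore yields
\[
m_x(t_1,x)=w_x(t_1,x)-\int_{\{0<y<1,\ s(y)<t_1\}}\Psi_0\Big(\frac{x-y}{\sqrt{t_1-s(y)}}\Big)dy\ \ge\ g(x)>0 .
\]

By Steps 1 and 3, $\{m(t,\cdot)>0\}$ is a half-line for $t\le t_1$, and $m(t,\cdot)$ is nondecreasing for $t\ge t_1$. So $0.9\,Q$ is ordered.

\emph{Step 4: $0.94\,Q$ is not ordered.} Let $P=0.94\,Q$ and $\sigma=0.65$. Then $\Psi_1(1/\sigma)>0.026$ and $\Psi_2(1/\sigma)<0.011$. By \eqref{GQ},
\begin{align*}
w(\sigma^2,1)&=\tfrac12-0.94\big(2\sigma\Psi_1(0)+\sigma^2\Psi_2(1/\sigma)\big)>0.008,\\
w(\sigma^2,2)&=2-0.94\big(2+2\sigma\Psi_1(1/\sigma)+\sigma^2/4\big)<-0.011.
\end{align*}
If $P$ were ordered, the first line would give $s>\sigma^2$ on $[1,\infty)$. Then \eqref{rep} would give $m(\sigma^2,2)\le w(\sigma^2,2)+\sigma^2\Psi_2(1/\sigma)<0$, which is impossible.
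\end{proof}

The last lemma is a converse to Lemma \ref{speed}.

\begin{lemma}\label{open}
Let $\theta\le\Gamma(A)$ and $\theta<1$. Suppose that \eqref{K} holds with a single $K$ for all pairs in $\cC(A,\theta)$. Then $P_{A',\theta'}$ is ordered for all $(A',\theta')$ near $(A,\theta)$ with $A'\ge1$.
\end{lemma}

\begin{proof}
Let $m,\Lambda$ come from $P=P_{A,\theta}$, and let $\tilde m$ come from $\tilde P=P_{A',\theta'}$. We show that $\{\tilde m(t,\cdot)>0\}$ is always a half-line. The times $t_1<t_2$ below are uniform for $(A',\theta')$ near $(A,\theta)$. By \eqref{duh},
\begin{equation}\label{low}
\tilde m(t,x)\ge\tfrac12(1-\theta')x_+^2-\tfrac12t .
\end{equation}

\emph{Small times.} We have $\tilde m_0=x_+^2/2$ on $(-\infty,1]$. By \eqref{duh} and \eqref{low}, there is $t_1>0$, with $\Lambda(t_1)<\frac14$, such that for $t\le t_1$ we have $\tilde m_x(t,\frac12)>0$ and $\tilde m(t,\cdot)>0$ on $[\frac12,\infty)$. Since $\tilde m_x$ is caloric where it is nonzero, the maximum principle gives $\tilde m_x\ge0$ on $[0,t_1]\times(-\infty,\frac12]$.

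\emph{Large times.} By \eqref{comp} and \eqref{rep},
\[
\tilde m(t,\cdot)-\tilde m(t+\eps,\cdot)\le G_t*\big(\tilde m_0-\tilde m(\eps,\cdot)\big)\le(G_{t+\eps}-G_t)*\tilde P.
\]
Hence $-2\tilde m_t\le G_t*\tilde P''\le\theta'+Ct^{-1/2}$ on $\{\tilde m>0\}$. At a large time $t_2$ we thus have $\tilde m_{xx}=1+2\tilde m_t>0$ wherever $\tilde m>0$. Each component of $\{\tilde m(t_2,\cdot)>0\}$ has a left endpoint, where $\tilde m_x=0$. So $\tilde m(t,\cdot)$ is nondecreasing at $t=t_2$, and at all later times.

\emph{Intermediate times.} The truncations $P_n''=1_{(0,n]}P''$ correspond to pairs in $\cC(A,\theta)$. For $t\ge t_1/2$, their fronts $\Lambda_n$ are uniformly Lipschitz, and the densities $u_n\le G_t*P''$ from \eqref{tan} are uniformly bounded. The boundary estimates used in Lemma \ref{link} then give $\delta\in(0,\frac14)$, independent of $n$, such that
\[
\partial_{xx}m_n=1-u_n\ge\tfrac12\qquad\text{for }t\in[t_1,t_2],\quad 0<x-\Lambda_n(t)\le\delta.
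\]
Integrating and letting $n\to\infty$, we get $m_x(t,\Lambda(t)+\delta)\ge\delta/2$ on $[t_1,t_2]$. For $(A',\theta')$ close to $(A,\theta)$, local uniform convergence and \eqref{low} show that $\tilde m_x>0$ on this curve and $\tilde m>0$ to its right. To its left, $\tilde m_x\ge0$ by the maximum principle and the small-time case.
\end{proof}

\subsection{Proofs of Theorem \ref{T1} and Corollary \ref{C}}\label{s24}

\begin{proof}[Proof of Theorem \ref{T1}]
We begin with (3). By Lemma \ref{worst}(2), $\Gamma$ is nonincreasing. It is constant on $[2,\infty)$, because $P_{A,\theta}=\theta Q$ there. Lemmas \ref{worst}(2) and \ref{num} place this constant in $[0.9,0.94)$. For $A=1$ the datum $\frac12x_+^2-P_{1,\theta}$ is nondecreasing, so $\Gamma(1)=1$. Lemmas \ref{speed} and \ref{open}, applied at $(1,\theta)$ for each $\theta<1$, give $\Gamma(1+)=1$.

Suppose that $A>1$ and $\Gamma(A)=1$. Since $m\ge w$, there is $t_1>0$ such that the barrier of $P_{A,\theta}$ satisfies $s(1)>t_1$ for all $\theta<1$. As $P_{A,\theta}$ is ordered, $m>0$ on $[0,t_1]\times[1,\infty)$. Duhamel's formula then gives
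\[
0\le m(t_1,x)\le G_{t_1}*m_0(x)-t_1/4\qquad(x\ge1).
\]
As $\theta\uparrow1$, the point $x_2$ stays bounded, so $m_0$ tends to a compactly supported function. Taking $x$ large gives a contradiction.

(1) Let $(\alpha,\mu)\in\cC(A,\theta)$ with $\theta\le\Gamma(A)$, and let $P=\alpha\int_0^xF$. If $\theta<1$, then $P$ is admissible. By Lemma \ref{worst}, the family $P^z=P^z_{A,\theta}$ satisfies the hypotheses of Lemma \ref{sweep}. Its members have $\bar\kappa=(1-\theta)/2$.

If $\theta=1$, then $A=1$ by (3). So $m_0$ is nondecreasing, and it is positive on $(0,\infty)$ by \eqref{nd}. In this case take
\[
P^z(x)=\frac12\int_z^{x\vee z}\big(y+P'(y)\big)\,dy .
\]
These functions are admissible, with $\bar\kappa=\frac14$. They are ordered, because $\frac12x_+^2-P^z$ is nondecreasing. Moreover $P\le P^0$, and $P-P^z$ is nonnegative up to $z$ and nonincreasing afterwards. So Lemma \ref{sweep} applies again.

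In both cases $P$ is ordered, and each point of its front with $t>0$ lies on the front of some $P^z$. Since $\bar\kappa<\frac12=\kappa$, Lemma \ref{trans} shows that $\Lambda$ is locally Lipschitz on $(0,\infty)$. Lemma \ref{link} concludes.

(2) Choose $\theta'\in(\Gamma(A),\theta)$, so that $P=P_{A,\theta'}$ is not ordered. Let $P_n''$ be the convolution of $1_{(0,n]}P''$ with a smooth probability density supported in $(0,1/n)$. Then $P_n'\le P'$, $P_n\le P$ and $P_n\to P$. So $P_n$ corresponds to a pair in $\cC(A,\theta)$ with a density in $C_c^\infty(0,\infty)$. By Lemma \ref{stab}, $P_n$ is not ordered for large $n$. Now apply Lemma \ref{link}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
We have $\theta_2=\alpha/\alpha_\mu$ and $\theta_1\le2\theta_2$. So the general claims follow from Theorem \ref{T1} with $A=2$ and from Proposition \ref{P}. If $\mu$ is supported in $[x_0,\infty)$, then $\int_0^xF\le(x-x_0)_+\le x^2/(4x_0)$. Hence $\alpha_\mu\ge2x_0$.
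\end{proof}

\section{The loss rate in the Fokker--Planck equation \eqref{FP}}\label{s3}

Assume that there is no blow-up. Write $\rho=\alpha\mu$, $\ell=\Lambda'=\alpha N$, $\ell_0=\alpha N_0$, and $u(t,x)=\alpha p(t,x-\Lambda(t))$. We use two classical representations of $\ell$.

\begin{lemma}
Let $t>0$ and $a=\Lambda(t)$. Then $m_0(a)=\frac12\int_0^tu(r,a)\,dr$, and
\begin{align}
\ell(t)&=\int h\big(t,(y-a)_+\big)\rho(dy)+\frac12\int_0^t\frac{u(r,a)}{\sqrt{2\pi(t-r)^3}}\,dr,\label{poi}\\
\ell(t)&=\int h(t,y-a)\rho(dy)+I(t),\qquad I(t)=\int_0^th\big(t-r,a-\Lambda(r)\big)\ell(r)\,dr.\label{vol}
\end{align}
\end{lemma}

\begin{proof}
The first claim is \eqref{tan}, since $m(t,a)=0$. The function $u$ is caloric on $(0,t]\times(a,\infty)$. For $x>0$, the Poisson formula on the half-line gives
\[
u(t,a+x)=\int_{(a,\infty)}\big[G_t(y-a-x)-G_t(y-a+x)\big]\rho(dy)+\int_0^th(t-r,x)u(r,a)\,dr .
\]
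(Apply it from time $\eps$ and let $\eps\to0$.) Divide by $2x$ and let $x\downarrow0$, using monotone convergence in the last term. This is \eqref{poi}.

By the strong Markov property, $u(t,x)=G_t*\rho(x)-\int_0^tG_{t-r}(x-\Lambda(r))\ell(r)\,dr$ for all $x\in\R$. The one-sided $x$-derivatives of $u$ at $a$ are $0$ and $2\ell(t)$. By the jump relation for heat potentials \cite[Chapter 8]{Fr64}, their average is obtained by differentiating under the integral sign. This is \eqref{vol}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(1) Fix $t$ and $a=\Lambda(t)$. Let $\tilde\rho(dy)=e^{-(y-a)_+^2/2t}\rho(dy)$, with mass $\omega$ and first moment $M$. Replacing $t-r$ by $t$ in \eqref{poi} gives
\[
\sqrt{2\pi t^3}\,\ell(t)\ge\int(y-a)_+\tilde\rho(dy)+m_0(a)=M-a\omega+\frac{a^2}2\ge M-\frac{\omega^2}2 .
\]
Since $\tilde\rho\le\rho$, we have $\omega x-M\le P(x)\le\theta_2x^2/2$ for all $x>0$. Taking $x=\omega/\theta_2$ yields $\omega^2/2\le\theta_2M$. Finally, $\theta_2\le1$ and $M\ge\sqrt{2\pi t^3}\,\ell_0(t)$. This proves (1).

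\smallskip
(2) Let $\theta<\Gamma(A)$ and $(\alpha,\mu)\in\cC(A,\theta)$. Below, $C$ depends only on $(A,\theta)$. By scaling, it suffices to prove $\ell(1)\le C\ell_0(1)$. Lemma \ref{speed} gives $\ell(t)\le K/\sqrt t$ and $a:=\Lambda(1)\le2K$. Put
\[
M=\int ye^{-(y-a)_+^2/2}\rho(dy),\qquad M_0=\int ye^{-y^2/2}\rho(dy)=\sqrt{2\pi}\,\ell_0(1).
\]

\emph{Step 1: $a^2\le CM$.} The function $u$ only increases if paths are killed at $0$ instead of at the front. The Green function for killing at $0$ is $2\min(x,y)$. A path from $y>a$ reaches $a$ by time $1$ with probability at most $e^{-(y-a)^2/2}$. Therefore
\[
\tfrac12(1-\theta)a^2\le m_0(a)=\frac12\int_0^1u(r,a)\,dr\le\int\min(a,y)\,e^{-(y-a)_+^2/2}\rho(dy)\le M .
\]

\emph{Step 2: $\ell(1)\le CM$.} Since $\ell(1)\le K$, we may assume $M\le1$. For $t\in[\frac14,1]$, the first term in \eqref{vol} is at most $CM$. For $0<\delta\le\frac14$ and $t\in[\frac12,1]$, splitting $I(t)$ at $t-\delta$ gives
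\[
I(t)\le a^2\delta^{-3/2}+2\sqrt\delta\sup_{[t-\delta,t]}\ell^2.
\]
Let $S_j$ be the supremum of $\ell$ on $[\frac{j+1}4,1]$. Then $S_0\le2K$, and by Step 1,
\[
S_{j+1}\le CM\delta^{-3/2}+2\sqrt\delta\,S_j^2\qquad(j=0,1,2).
\]
The choice $\delta=\sqrt M/4$ gives $S_1\le CM^{1/4}$. Using $\delta=\frac14$ twice gives $S_2\le CM^{1/2}$ and then $\ell(1)=S_3\le CM$.

\emph{Step 3: $M\le CM_0$.} For $y>0$ we have $e^{-(y-a)_+^2/2}\le e^{ay-y^2/2}$ and $e^{ay}\le e+a^2y^2e^{2Ky}$. Hence, for every $R>0$,
\[
M\le(e^{2KR}+e)M_0+a^2\int_{(R,\infty)}y^3e^{2Ky-y^2/2}\rho(dy).
\]
Recall that $\rho((0,x])\le Ax$ and $a^2\le CM$. So we can choose $R=R(A,\theta)$ such that the last term is at most $M/2$. This proves the upper bound.

Now let $\theta=\Gamma(A)$, and suppose that $N\le CN_0$ on $\cC(A,\theta)$. The bound $\rho((0,x])\le Ax$ gives $\ell_0(t)\le C/\sqrt t$. So \eqref{K} holds on the whole class with a single $K$. If $A>1$, Lemma \ref{open} contradicts the definition of $\Gamma(A)$. If $A=1$, apply \eqref{K} to truncations of the self-similar data and use Lemma \ref{stab}. This gives $b_{\theta'}\le2K$ for all $\theta'<1$, which is false.

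\smallskip
(3) Choose $t_0$ so that $u(t_0,\cdot)\le\alpha(2\pi t_0)^{-1/2}\le\frac12$. By the Markov property, the solution restarted at $t_0$ corresponds to a pair in $\cC(1,\frac12)$. The function $th(t,y)$ is bounded, and it tends to $0$ as $t\to\infty$ for each $y$. So part (2) gives $\ell(t)=o(1/t)$.

Let $f_t(y)=ye^{-y^2/2t}$. By \eqref{vol},
\[
\sqrt{2\pi t^3}\,\big(\ell(t)-\ell_0(t)\big)=\int\big[f_t(y-\Lambda(t))-f_t(y)\big]\rho(dy)+\sqrt{2\pi t^3}\,I(t).
\]
Since $|f_t'|\le1$ and $\Lambda(t)\to\alpha$, the first term tends to $-\alpha^2$ by dominated convergence. In the second term, the range $r>t/2$ contributes at most $\sqrt2\,t^2\sup_{[t/2,t]}\ell^2=o(1)$. By dominated convergence, the contribution of $r\le t/2$ tends to
\[
\int_0^\infty\big(\alpha-\Lambda(r)\big)\ell(r)\,dr=\frac{\alpha^2}2 .
\]
The total limit is $-\alpha^2/2$. Dividing by $\alpha$ proves (3).
\end{proof}

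\end{document}
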